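\documentclass[oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{problem*}{Problem}
\theoremstyle{remark}
\newtheorem*{claim*}{Claim}
\newcommand{\M}{\mathrm{M}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfi}{\mathfrak{i}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfw}{\mathfrak{w}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Rb}{\overline{R}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Commutators over domains of finite rank]{Commutators of large matrices over domains of finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

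\begin{abstract}
We prove that there is an absolute constant $\kappa$ with the following property: if every ideal of an integral domain $R$ is generated by $r\geq2$ elements and $n\geq r^{\kappa}$, then every trace zero matrix in $\M_n(R)$ is a commutator. For large matrices this extends Stasinski's theorem from principal ideal domains to all orders in number fields and to all integral affine curves, however singular. A condition on $n$ is necessary, since the conclusion can fail for all $2\leq n<r$. The proof rests on a normal form over local domains and on an explicit family of commutators over arbitrary commutative rings.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative ring. Commutators $[X,Y]=XY-YX$ in $\M_n(R)$ have trace zero, and one may ask whether this is the only restriction on them. Over a field it is, by work of Shoda \cite{Shoda} and of Albert and Muckenhoupt \cite{AM}. Lissner treated $2\times2$ matrices over principal ideal domains (PIDs) \cite{L61} and over Dedekind domains \cite{L65}. Laffey and Reams \cite{LR} dealt with all $n$ over $\Z$, and Stasinski \cite[Theorem~6.3]{S16} with all $n$ over any PID, hence over any principal ideal ring. He later showed that for $n\geq3$ both $X$ and $Y$ can be taken to have trace zero \cite{S18}. In \cite[Section~7]{S16} he asked about larger classes of rings, in particular Dedekind domains. Suwama \cite{Su} obtained positive results over B\'ezout domains with algebraically closed field of fractions, and for nilpotent matrices over Pr\"ufer domains containing an infinite field.

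For rings with singularities there are obstructions, even in dimension one. If a maximal ideal $\mfm$ of a Noetherian ring satisfies $\dim\mfm/\mfm^2\geq2n-1\geq3$, then some $n\times n$ matrix of trace zero is not a commutator (see \cite[Theorem~5.4]{L61}, \cite[Proposition~20]{Mes} and \cite[Section~3]{Su}). Suwama \cite[Theorem~5.2]{Su} also found a one-dimensional Noetherian domain with such matrices in every size $n\geq2$.

In this paper we show that all obstructions disappear in large size once the number of generators of ideals is bounded. Following Cohen \cite{Co}, we say that $R$ has \emph{rank at most $r$} if each of its ideals is generated by $r$ elements. The domains of rank one are the PIDs. Our main result, Theorem~\ref{thm:main}, says that \emph{there is an absolute constant $\kappa$ such that, over any domain of rank at most $r$, where $r\geq2$, every trace zero matrix of size $n\geq r^\kappa$ is a commutator}. Nothing is assumed about normality, the residue fields or the characteristic. Thus a single bound works for all orders in all number fields of a given degree, and the theorem applies to every integral affine curve over every field. The case $r=2$ includes Dedekind domains, but the main difficulty lies with singular rings. We also show that $r^\kappa$ cannot be replaced by any integer less than $r$ when $r\geq3$. We do not determine the best bound, and for small matrices over PIDs our result does not replace that of \cite{S16}.

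The paper is arranged as follows. The proofs in \cite{LR,S16,S18} rely on matrices $X$ which are regular modulo maximal ideals. This cannot work at a singular point. For example, if $A=B\oplus0$, where $B$ is a trace zero $2\times2$ matrix whose entries span a three-dimensional subspace of $\mfm/\mfm^2$, then the conditions $\Tr(X^iA)=0$ prevent $X$ from being regular modulo $\mfm$. In Section~\ref{sec:two} we construct an explicit family of commutators which serves as a substitute. We also show there how to correct an approximate solution of $A=[X,Y]$ by changing one row of $X$.

Section~\ref{sec:rank} contains some estimates for local domains of finite rank. In Section~\ref{sec:sim} we establish a normal form for matrices over such rings. In the form of Laffey and Reams \cite{LR}, \cite[Theorem~5.6]{S16}, one entry divides all the off-diagonal entries. In ours, the off-diagonal entries of one row generate an ideal containing those of all but boundedly many rows.

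In Section~\ref{sec:local} we prove the theorem over local domains by successive approximation. Section~\ref{sec:main} passes from local to global, using the criterion of Laffey and Reams and bordered companion matrices whose border is determined by trace conditions. The latter idea is due to Stasinski \cite{S18}. Section~\ref{sec:further} gives the lower bound and two problems.

\subsection*{Notation and terminology}
Rings are commutative with identity. When $R$ is a domain, $F$ is its field of fractions. We always take $r\geq2$, and $x^{O(1)}$ denotes a quantity bounded by $x^C$ for an absolute constant $C$. A domain of finite rank is Noetherian of dimension at most one \cite{Co}, and localisation does not increase the rank.

We write $V=R^n$, with basis $e_i$, dual basis $e_i^*$ and matrix units $E_{ij}=e_ie_j^*$. For $A=(a_{ij})$, let $I(A)$ be the ideal generated by all $a_{ij}$ and $a_{ii}-a_{jj}$ with $i\neq j$. It is the smallest ideal modulo which $A$ is scalar. If $W$ is a term in a given direct sum decomposition of $V$, then $A_W$ denotes the corresponding diagonal block of $A$.

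A matrix over a field is \emph{regular} if it has a cyclic vector. The \emph{criterion of Laffey and Reams} \cite[Section~3]{LR} states that for regular $X\in\M_n(F)$ we have $A\in[X,\M_n(F)]$ if and only if $\Tr(X^iA)=0$ for $0\leq i<n$.

\section{Two constructions of commutators}\label{sec:two}

Let $R$ be any ring, and let $d$ be a positive integer which does not divide $n$. Congruences between indices are modulo $d$ unless stated otherwise.

\begin{prop}\label{prop:periodic}
Let $A\in\M_n(R)$ have trace zero, and suppose that $a_{ij}=0$ unless $i\equiv j$. Then $A$ is a commutator.
\end{prop}

\begin{proof}
We interpret $a_{ij}$ and $E_{ij}$ as zero when an index lies outside $[1,n]$. For $0\leq i,j\leq n$ put
\[
z_{ij}=\sum_{k\geq1}a_{i+k,j+k}\quad\text{if }i\leq j,\qquad
z_{ij}=-\sum_{k\geq0}a_{i-k,j-k}\quad\text{if }i>j.
\]
Then $a_{ij}=z_{i-1,j-1}-z_{ij}$ and $z_{i0}=z_{in}=0$, where for $z_{00}$ we use $\Tr(A)=0$. Define
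\begin{equation}\label{eq:XY}
X=\sum_{i\equiv n}E_{i+1,i}+\sum_{i\equiv j\not\equiv n}z_{ij}E_{i+1,j},\qquad
Y=\sum_{i\not\equiv n}E_{i,i+1}+\sum_{i\equiv j\equiv n}z_{ij}E_{i,j+1}.
\end{equation}
Since $0\not\equiv n$, we have $Ye_1=0$. Considering the cases $j\equiv n$ and $j\not\equiv n$ separately, we find
\[
XYe_{j+1}=\sum_{i=0}^{n-1}z_{ij}e_{i+1}\quad(0\leq j<n),\qquad
YXe_j=\sum_{i=1}^{n}z_{ij}e_i\quad(1\leq j\leq n).
\]
Hence $[X,Y]=A$.
\end{proof}

For instance, taking $d=2$ shows that $B\oplus0_{k-1}$ is a commutator for every trace zero $B\in\M_k(R)$. We need a variant in which $X$ has a long chain of ones. For $m\geq1$ put
\begin{equation}\label{eq:P}
P=\{n,n-d,\dots,n-(m-1)d\},\qquad K=(d+1)md,\qquad\ell=n-K,
\end{equation}
and assume that $\ell\geq1$.

\begin{lem}\label{lem:chain}
Let $A\in\M_n(R)$ have trace zero, and suppose that its off-diagonal entries vanish outside $(P\cup\{1\})\times P$. Then $A\in[X,\M_n(R)]$ for a matrix $X=X_0+X_1+e_1\rho$ such that the following holds.
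\begin{enumerate}
\item[(i)] $X_0=\sum_{i<n}x_iE_{i+1,i}$, where $x_i=1$ if $i\leq\ell$ or $i\equiv n$, and $x_i=\sum_{k>i}a_{kk}$ otherwise.
\item[(ii)] The entries of $X_1$ lie in $I(A)$. They vanish except in positions $(i+1,j)$ with $i\equiv j\not\equiv n$ and $0<|i-j|<md$, where moreover $j>\ell$ if $i>j$. The entries with both indices greater than $\ell$ depend only on the off-diagonal entries of $A$ in $(P\setminus\{n\})\times P$.
\item[(iii)] $\rho=\sum_{j\in P}a_{1j}e_{j-1}^*$.
\end{enumerate}
In particular, $Xe_n=0$.
\end{lem}

\begin{proof}
Suppose first that $\rho=0$. It is enough to treat the generic trace zero matrix of the given shape, over a polynomial ring over $\Z$. Conjugate the matrices \eqref{eq:XY} by the diagonal matrix with entries
\[
\pi_i=\prod_{i\leq k\leq\ell,\ k\not\equiv n}z_{kk}.
\]
This multiplies the $(i,j)$ entry by $\pi_i/\pi_j$ and fixes $A$. Entries on or above the diagonal are multiplied by polynomials, and the $(i+1,i)$ entry of $X$ becomes $1$ for $i\leq\ell$. Every other non-zero entry of $X$ or $Y$ below the diagonal is some $z_{ij}$ with $i>j\geq\min P>\ell$, and is unchanged. Thus the new matrices have polynomial entries, and (i) and (ii) hold.

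The new $Y$ satisfies $Ye_1=0$ and $e_{j-1}^*Y=e_j^*$ for $j\in P$. Therefore $[e_1\rho,Y]=\sum_{j\in P}a_{1j}E_{1j}$, which gives the general case.
\end{proof}

For the second construction we write matrices in blocks of sizes $n-1$ and $1$:
\[
A=\begin{pmatrix}A'&b\\ \alpha&*\end{pmatrix},\qquad
X=\begin{pmatrix}X'&0\\ \gamma&0\end{pmatrix},\qquad
Y=\begin{pmatrix}Y'&w\\ \psi&0\end{pmatrix}.
\]
Any $Y$ has this form after subtracting a scalar. If $\Tr(A)=0$, then $A=[X,Y]$ is equivalent to
\begin{equation}\label{eq:blocks}
X'w=b,\qquad[X',Y']-w\gamma=A',\qquad\gamma Y'-\psi X'=\alpha.
\end{equation}

\begin{defn}
Let $R$ be a domain. We call $X\in\M_n(R)$ \emph{good for $A$} if $A\in[X,\M_n(R)]$ and there is a non-zero $v\in F^n$ with $Xv=0$ such that the map induced by $X$ on $F^n/Fv$ is invertible and has the image of $Av$ as a cyclic vector.
\end{defn}

\begin{lem}\label{lem:correct}
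Let $R$ be a domain, let $A,X,Y\in\M_n(R)$ be as above with $\Tr(A)=0$, and let $0\neq\delta\in R$ annihilate both $R^{n-1}/R[X']b$ and $R^{n-1}/X'R^{n-1}$. If $A\equiv[X,Y]\bmod\delta^3$, then some matrix is good for $A$.
\end{lem}

\begin{proof}
We make the equations \eqref{eq:blocks} exact in turn, keeping $X'$ fixed. Since $\delta X'^{-1}$ has entries in $R$, the first can be solved by adding a multiple of $\delta^2$ to $w$. Now $\delta R^{n-1}\subseteq R[X']w$, so the error in the second equation, which is divisible by $\delta^2$, is a sum of terms $\delta f(X')w\xi$ with $f$ a polynomial and $\xi$ a row over $R$. As $f(X')w\xi-w\xi f(X')\in[X',\M_{n-1}(R)]$, this error can be removed by adding multiples of $\delta$ to $Y'$ and $\gamma$. The error in the third equation is then divisible by $\delta$, and we remove it by changing $\psi$. The resulting $X$ is good, with $v=e_n$.
\end{proof}

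\section{Local domains of finite rank}\label{sec:rank}

In Sections~\ref{sec:rank}--\ref{sec:local}, $R$ is a local domain of rank at most $r$ with maximal ideal $\mfm\neq0$. Its integral closure $\Rb$ in $F$ is a Dedekind domain by the Krull--Akizuki theorem. We do not assume that $\Rb$ is finite over $R$. The first two parts of the next lemma are standard (compare \cite{ES}).

\begin{lem}\label{lem:val}
The following holds.
\begin{enumerate}
\item[(i)] $\Rb$ has at most $r$ maximal ideals.
\item[(ii)] If $J$ is an ideal of $R$ and $J\subseteq b\Rb$ with $0\neq b\in R$, then $J^j\subseteq b^{j-r+1}R$ for all $j\geq r$.
\item[(iii)] Let $f\in R[y_1,\dots,y_s]$ be non-zero, with at most $T$ terms and degree at most $D$, and let $J$ be the ideal generated by its coefficients. Then there is a $y\in R^s$ with $\mfm^CJ\subseteq f(y)\Rb$, where $C=(r+1)D(rT^2+1)$. If $|R/\mfm|>rD$, there is a $y$ with $J\subseteq f(y)\Rb$.
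\end{enumerate}
\end{lem}

\begin{proof}
A finite $R$-subalgebra $R'$ of $\Rb$ is isomorphic as a module to an ideal of $R$, so $\dim R'/\mfm R'\leq r$. Any finitely many maximal ideals of $\Rb$ remain distinct in some such $R'$, which gives (i). For (ii) take $R'=R[b^{-1}J]$. The images of the modules $(R+b^{-1}J)^k$, $k\geq0$, in $R'/\mfm R'$ increase strictly until they fill it. By Nakayama's lemma $R'=(R+b^{-1}J)^{r-1}$. Thus $b^{r-1}R'\subseteq R$ and $J^j\subseteq b^jR'\subseteq b^{j-r+1}R$.

For (iii), let $v_1,\dots,v_k$ be the valuations attached to the maximal ideals of $\Rb$. There is an $x\in\mfm$ with $v_i(x)\leq(r+1)v_i(\mfm)$ for all $i$. Indeed, suppose that $x\neq0$ satisfies this for the indices less than $i$. Take $x'\in\mfm$ with $v_i(x')=v_i(\mfm)$, choose $1\leq j\leq r+1$ with $v_l(x)\neq jv_l(x')$ for all $l$, and replace $x$ by $x+x'^j$.

Now put $y_j=x^{n_j}$ with $1\leq n_j\leq rT^2+1$. The condition that two given terms of $f(y)$ have the same value under $v_i$ confines $(n_j)$ to a hyperplane. There are at most $rT^2$ such hyperplanes, so they can all be avoided. Then $v_i(f(y))$ is the least value of a term, and is at most $v_i(J)+Cv_i(\mfm)$.

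Finally, suppose that $|R/\mfm|>rD$. For each $i$, divide $f$ by a coefficient of least value under $v_i$ and reduce it to a non-zero polynomial over the residue field of $v_i$. If $\Sigma\subseteq R/\mfm$ has $rD+1$ elements, each of these $k$ polynomials vanishes on a proportion less than $1/r$ of $\Sigma^s$. Let $y$ lift a point at which none of them vanishes.
\end{proof}

\begin{lem}\label{lem:entry}
There is a positive integer $\sigma=r^{O(1)}$ such that every non-scalar $A\in\M_n(R)$, $n\geq2r$, is similar to a matrix with an off-diagonal entry $a$ satisfying
\[
\mfm^\sigma I(A)\subseteq a\Rb,\qquad\text{and}\qquad I(A)\subseteq a\Rb\quad\text{if }|R/\mfm|>3r.
\]
\end{lem}

\begin{proof}
Since $R$ is local, $r$ of the defining generators of $I(A)$ suffice. We may assume that they involve only the indices $1,\dots,2r$. With $i,j$ running from $2$ to $2r$ and $x_2=1$, put $u=e_1+\sum_jy_je_j$ and $\varphi=\sum_ix_i(e_i^*-y_ie_1^*)$. These are unimodular and $\varphi u=0$, so for any values of the variables
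\[
\varphi Au=\sum_ix_i\Big(a_{i1}+\sum_ja_{ij}y_j-a_{11}y_i-\sum_ja_{1j}y_iy_j\Big)
\]
is an off-diagonal entry of $A$ in some basis. This polynomial has degree at most $3$ and $O(r^2)$ terms, and its coefficients generate $I(A)$. Apply Lemma~\ref{lem:val}(iii).
\end{proof}

\section{Matrix similarity over a local domain}\label{sec:sim}

Let $W$ be a free $R$-module of finite rank. The image of a linear map $W\to R^k$ is generated by $kr$ elements, hence by the images of at most $kr$ basis vectors. The other basis vectors can then be modified so as to lie in the kernel. Dually, any $k$ vectors in $W$ lie in a direct summand of rank at most $kr$. If $V=H\oplus W$ and $A\in\M_n(R)$, we can apply the second fact, and then the first on a complement, to obtain
\begin{equation}\label{eq:sep}
W=L\oplus W',\qquad\rk L\leq2r\rk H,\qquad AH\subseteq H\oplus L,\qquad AW'\subseteq W.
\end{equation}
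We refer to this as \emph{separating $W'$ from $H$}. For the rest of this section, $n$ is at least a sufficiently large fixed power of $r$.

\begin{lem}\label{lem:row}
Let $A\in\M_n(R)$. There are a decomposition $V=C\oplus V'$ with $e_2\in C$ and $\rk C\leq(r+1)(4r+2)$, and a unimodular $\Phi\in V^*$, such that $\Phi$ and $\Phi A$ vanish on $V'$ and
\[
\Phi e_2=0,\qquad\Phi Ae_2=a_{12},\qquad I(A_{V'})\subseteq\Phi A(C\cap\ker\Phi).
\]
\end{lem}

\begin{proof}
Put $V_0=V$. For $s=0,\dots,r$ we choose a basis of $V_s$ beginning with vectors $w_s,u_s$, using the standard basis for $s=0$. Let $\varphi_s$ be the coordinate function of $w_s$, extended by zero on the summands already split off, and put $a_s=\varphi_sAu_s$ and $H_s=Rw_s\oplus Ru_s$. Applying \eqref{eq:sep} to $A_{V_s}$, write $V_s=H_s\oplus L_s\oplus V_{s+1}$. Then $\varphi_sAu_{s'}=0$ for $s\neq s'$. Put $V'=V_{r+1}$, $C=\bigoplus_s(H_s\oplus L_s)$ and $\Phi=\sum_s\varphi_s$. Both $\Phi$ and $\Phi A$ vanish on $V'$, and we have $\Phi u_s=0$ and $\Phi Au_s=a_s$. It remains to choose the bases so that $I(A_{V'})\subseteq(a_1,\dots,a_r)$.

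For $s\geq1$ let $J_s=(a_1,\dots,a_{s-1})$ and $Q_s=I(A_{V_s})+J_s$, so that $Q_{s+1}\subseteq Q_s$. The ideal $I(A_{V_s})$ is generated by the $(1,2)$ entries of $A_{V_s}$ in the various bases. So whenever $Q_s\neq J_s$, Nakayama's lemma lets us choose $a_s\notin\mfm Q_s+J_s$. If the required inclusion fails, this happens for all $1\leq s\leq r$, and we can choose $a_{r+1}\in Q_{r+1}$ in the same way. As $R$ has rank at most $r$, there is a linear relation among $a_1,\dots,a_{r+1}$ in which some coefficient is a unit. If the last unit coefficient is that of $a_s$, then $a_s\in J_s+\mfm Q_s$, a contradiction.
\end{proof}

In the normal form below, three rows are distinguished. They have the indices
\[
i_1=1,\qquad i_2=h+1,\qquad i_3=h,\qquad\text{where }h=\lfloor n/4\rfloor.
\]
For $P$ as in \eqref{eq:P}, let $V_P$ be the span of the $e_i$ with $i\in P$, and let $P^+=P\cup\{i_1,i_2,i_3\}$.

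\begin{prop}\label{prop:form}
Let $A\in\M_n(R)$ be non-scalar, and let $a$ be as in Lemma~\ref{lem:entry}. There is an $m=r^{O(1)}$ with the following property. Whenever $d\geq2$, $\lambda\geq md$ and $n\geq100r\lambda$, there are $c\in R$, ideals $I(A)\supseteq\mfa_1\supseteq\mfa_2\supseteq\mfa_3$, an interval $Z=[h+2,h']$ with $h<h'\leq h+6r\lambda$, and a basis in which $A$ satisfies the following, for $\nu=1,2,3$.
\begin{enumerate}
\item[(a)] $a_{1n}=a$ and $Ae_n\in V_P+Re_1$.
\item[(b)] The off-diagonal entries in row $i_\nu$ lie in $\mfa_\nu$ and vanish outside the columns $P$. Those in column $i_\nu$ vanish outside the rows $P$, and lie in $\mfa_2$ if $\nu\neq1$.
\item[(c)] If $i\notin P^+$, then row $i$ and column $i$ of $A-c$ have entries in $\mfa_3$.
\item[(d)] If $j>n-\lambda$ and $i\neq j$, then $a_{ij}=0$ unless $i\in Z$ or $(i,j)\in P^+\times P$.
\item[(e)] There are submodules $U_\nu\subseteq V_P$ with $AU_\nu\subseteq V_P+Re_{i_\nu}$ and $e_{i_\nu}^*AU_\nu=\mfa_\nu$. Moreover, $(A-c)U_3\subseteq\mfa_2V$.
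\end{enumerate}
These properties persist if $e_1$ is replaced by $e_1+ye_n$ with $y\in R$.
\end{prop}

\begin{proof}
Begin with a basis in which $a_{12}=a$, and call its second vector $u_0$. Lemma~\ref{lem:row} gives $V=C_1\oplus W_1$ and $\Phi_1$. For $k=2,\dots,5$, write $W_{k-1}=L\oplus W'$ by separating $W'$ from $C_1\oplus\dots\oplus C_{k-1}$. Apply Lemma~\ref{lem:row} to $A_{W'}$ to get $W'=C\oplus W_k$ and $\Phi_k$, extend $\Phi_k$ by zero, and put $C_k=L\oplus C$. One further separation gives $W_5=C_6\oplus W_6$.

With respect to $V=C_1\oplus\dots\oplus C_6\oplus W_6$ the matrix $A$ is block tridiagonal, and $\Phi_k$ and $\Phi_kA$ vanish on every summand other than $C_k$. Let $\mfi_k=I(A_{C_k\oplus W_k})$, and let $c$ be a diagonal entry of $A_{W_6}$. Then
\[
\mfi_{k+1}\subseteq\Phi_kA(C_k\cap\ker\Phi_k)\subseteq\mfi_k\qquad(1\leq k\leq5),
\]
and for $k\leq6$ all rows and columns of $A-c$ belonging to $W_k$ have entries in $\mfi_k$.

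Put $\Psi_1=\Phi_1$, $\Psi_2=\Phi_2+\Phi_4$ and $\Psi_3=\Phi_5$. Let $U_1,U_2,U_3$ be the kernels of these functionals on $C_1$, $C_2\oplus C_4$ and $C_5$, respectively, and let $\mfa_\nu=\Psi_\nu AU_\nu$. Then
\[
\mfa_1\supseteq\mfi_2\supseteq\mfa_2\supseteq\mfi_3\supseteq\mfi_5\supseteq\mfa_3\supseteq\mfi_6.
\]
Choose $e_{i_1}\in C_1$, $e_{i_2}\in C_4$ and $e_{i_3}\in C_5$ with $\Psi_\nu e_{i_\nu}=1$. Let $V_P$ be the common kernel of the $\Psi_\nu$ in $H=C_1\oplus\dots\oplus C_6$, and let $m=r^{O(1)}$ be its rank. Index a basis of $V_P$ by $P$ in such a way that $e_n=u_0$. The remaining basis vectors will be taken in $W_6$, so $e_{i_\nu}^*=\Psi_\nu$. Properties (a), (b), (c) and (e) now follow from the preceding paragraph, since $C_4\oplus C_5\subseteq W_3$.

To obtain (d), write $W_6=L_0\oplus W^{(0)}$ by separating $W^{(0)}$ from $H$. For $j=1,\dots,\lambda-m$, choose a basis vector $f_j$ of $W^{(j-1)}$ and apply \eqref{eq:sep} to $A_{W^{(j-1)}}$ to write $W^{(j-1)}=Rf_j\oplus L_j\oplus W^{(j)}$. The sum $L$ of all the $L_j$ has rank at most $2r(\lambda+3)$, and we have $AH\subseteq H\oplus L$ and $Af_j\in Rf_j\oplus L$. Assign to the $f_j$ the indices greater than $n-\lambda$ which are not in $P$. Index a basis of $L$ by $Z$, and a basis of $W^{(\lambda-m)}$ by the indices which are left.

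The last assertion holds because $e_1+yu_0$ is another permitted choice of $e_{i_1}$.
\end{proof}

\section{Commutators over a local domain}\label{sec:local}

\begin{thm}\label{thm:local}
There is an absolute constant $\kappa$ such that, if $n\geq r^\kappa$ and $A\in\M_n(R)$ is non-scalar with trace zero, then some matrix in $\M_n(R)$ is good for $A$.
\end{thm}

Put $I=I(A)$. If $I=R$, then $A$ is non-scalar modulo $\mfm$, so there is a basis with $Ae_n=e_1$. In this case Lemma~\ref{lem:correct} applies with $\delta=1$ and $X'$ the matrix of an $(n-1)$-cycle. We therefore assume that $0\neq I\subseteq\mfm$.

Let $d_0$ be the least positive integer not dividing $n$. Since $n$ is divisible by the least common multiple of $1,\dots,d_0-1$, we have $d_0=O(\log n)$. Put
\[
d=(6r\sigma+1)d_0.
\]
Then $d\nmid n$ and $r\leq d\leq r^{O(1)}\log n$. By taking $\kappa$ large, we may thus assume that $n$ exceeds any fixed power of $d$.

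Let $A$ be in the form of Proposition~\ref{prop:form}, with $\lambda$ to be chosen later, and use the notation \eqref{eq:P}. Note that $K=d^{O(1)}$ and $A\equiv c\bmod I$. Let $A_0$ consist of the diagonal of $A$ and its entries in $(P\cup\{1\})\times P$, and let
\[
X=X_0+X_1+e_1\rho
\]
be the matrix attached to $A_0$ by Lemma~\ref{lem:chain}. The next two lemmas supply the hypotheses of Lemma~\ref{lem:correct}.

\begin{lem}\label{lem:denom}
There is an $N=d^{O(1)}$, depending only on $r$, $m$ and $d$, with the following property. After replacing $e_1$ by a suitable $e_1+ye_n$, there is a $\delta\neq0$ with $I^N\subseteq(\delta^3)$ which annihilates the modules
\[
M_1=V/(R[X]Ae_n+Re_n)\qquad\text{and}\qquad M_2=V/(XV+Re_n).
\]
\end{lem}

\begin{proof}
Let $G$ be the span of $e_{\ell+1},\dots,e_n$. Put
\[
g=Ae_n-ae_1-a_{nn}e_n\in IV_P,\qquad T=aX_G-g\rho\in\operatorname{End}(G).
\]
Let $\Delta_1=\det(e_{\ell+1},Te_{\ell+1},\dots,T^{K-1}e_{\ell+1})$. Let $\Delta_2$ be the minor of $X_G+e_1\rho$ on the columns $\ell+1,\dots,n-1$ and the rows $1,\ell+2,\dots,n-1$.

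We first choose $y$. The change of basis adds $ya$ to $a_{11}$, subtracts it from $a_{nn}$, and otherwise affects only column $1$ and row $n$ of $A$. Hence $g$ and $\rho$ are unchanged, and by Lemma~\ref{lem:chain} the only change in $X_G$ is that $x_i$ becomes $x_i-ya$ for $\ell<i<n$, $i\not\equiv n$. The map $T$ raises indices by one modulo $d$, and $Te_j=ae_{j+1}$ for $j\equiv n$, $j<n$. So for $k<K$ the leading coefficient of $T^ke_{\ell+1}$, as a polynomial in $y$, is $\pm e_{\ell+1+k}$ times a power of $a$. Similarly, in the minor $\Delta_2$, column $j\leq n-2$ has leading coefficient $e_{j+1}$ or $-ae_{j+1}$, while column $n-1$ is constant and has $a$ in row $1$.

It follows that $\Delta_1\Delta_2$ has degree at most $2K^2$ in $y$ and leading coefficient $\pm a^e$ with $e\leq2K^2$. Since $I^{\sigma+1}\subseteq a\Rb$, Lemma~\ref{lem:val}(iii) gives a $y$ for which $\Delta_1\Delta_2\Rb$ contains a power of $I$ with exponent $d^{O(1)}$. Fix this $y$ and put
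\[
t=r^2(\sigma+1)+1,\qquad\delta=a^{t+1}\Delta_1\Delta_2.
\]
By Lemma~\ref{lem:val}(ii) we have $I^N\subseteq(\delta^3)$ for an $N$ of the required kind.

Next, let $\mfw$ be the ideal generated by the entries of $X_G^{d-1}$. We claim that $\mfw I\subseteq a\Rb$. If $|R/\mfm|>3r$, this follows from Lemma~\ref{lem:entry}. Otherwise $R/\mfm$ has characteristic $p$ with $0<p\leq3r<d$. Modulo $\mfm$, the matrix $X_G$ is a weighted shift whose weight at $i\not\equiv n$ is $(n-i)c$. Among any $2p$ consecutive indices there are two with $p\mid n-i$, and at least one of these satisfies $i\not\equiv n$. Thus $X_G^{2p}\equiv0\bmod\mfm$. As $d-1\geq2p\sigma$, we get $\mfw\subseteq\mfm^\sigma$, and the claim follows. Lemma~\ref{lem:val}(ii) also gives $I^{r(\sigma+1)}\subseteq(a)$, and so
\begin{equation}\label{eq:small}
(\mfw I^2)^t\subseteq a^{t-r+1}I^t\subseteq a^tI.
\end{equation}

For $i\leq\ell$ we have $e_{i+1}=Xe_i-X_1e_i$. Induction and Lemma~\ref{lem:chain}(ii) yield
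\begin{equation}\label{eq:ei}
e_i\in\sum_{k\geq0}I^kX^{\max(0,\,i-1-kmd)}R[X]e_1\qquad(i\leq\ell+1).
\end{equation}
For $x\in G$ write $Xx=X_Gx+Bx$. Then $B$ has entries in $I$, and it maps $G$ into the span of $e_1,\dots,e_\ell$, which lies in $R[X]e_1$. For $k\leq d-2$, the vector $X_G^kg$ is supported on indices which exceed $\ell+2md$ and are congruent to $n+k\not\equiv n-1$. Hence $BX_G^kg=0$ for these $k$. Let $q\in R[\tau]$ be the characteristic polynomial of $X_G$. From
\[
X^kg=X_G^kg+\sum_{i<k}X^{k-1-i}BX_G^ig
\]
we obtain $q(X)g\in\mfw I^2R[X]e_1$. In $M_1$ we have $ae_1=-g$, so there $aq(X)e_1=\beta(X)e_1$ for a polynomial $\beta$ with coefficients in $\mfw I^2$. Taking $t$-th powers, and using \eqref{eq:small} and $q\equiv\tau^K\bmod I$, we find that
\[
a^tX^{Kt}e_1\in a^tIR[X]e_1
\]
in $M_1$. This holds trivially in $M_2$, on which $X$ acts as zero.

Let $M$ be either of the two modules. Iterating gives $a^tX^{KtN}e_1\in I^NM$. Since $n$ is large, \eqref{eq:ei} shows that the $e_i$ with $n/2\leq i\leq\ell+1$ vanish in the $R[X]$-module
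\[
\overline M=M/\{x\in M\mid a^tx\in I^NM\}.
\]
This module is generated by $e_1$ and $G$, and in it we have $e_{\ell+1}=e_n=0$ and $Xx=X_Gx+\rho(x)e_1$ for $x\in G$. If $M=M_2$, it follows that $\Delta_2\overline M=0$. If $M=M_1$, then $aXx=Tx$ in $\overline M$ for $x\in G$, so all the $T^ke_{\ell+1}$ vanish. Hence $\Delta_1$ kills the image of $G$, and $a\Delta_1e_1=-\Delta_1g=0$. In both cases $\delta M\subseteq I^NM\subseteq\mfm\delta M$, so $\delta M=0$ by Nakayama's lemma.
\end{proof}

Since $N$ does not depend on $\lambda$, we may now take $\lambda=5K(N+2)$. We fix the basis given by Proposition~\ref{prop:form} and Lemma~\ref{lem:denom}. In the next proof we move entries along diagonals by commutation with a shift, as in the familiar argument for triangular matrices (see for example \cite{KP}). The entries which cannot be removed in this way are collected in the rows $i_1,i_2,i_3$ and cancelled by a conjugation.

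\begin{lem}\label{lem:approx}
There is a matrix $\widetilde A$, similar to $A$ and with the same last column, such that $\widetilde A\equiv[X,Y]\bmod I^N$ for some $Y\in\M_n(R)$.
\end{lem}

\begin{proof}
Let $\mathcal T$ be the span of the matrices $ue_j^*$ with $u\in U_1+U_2+U_3$ and $j\in[2,\ell]\setminus[h,h']$. Every $\Theta\in\mathcal T$ kills the $e_i$ with $i\in P^+$. By (a) and (e) of Proposition~\ref{prop:form}, we therefore have $\Theta^2=\Theta A\Theta=0$ and $\Theta e_n=\Theta Ae_n=0$. So
\[
(1+\Theta)A(1+\Theta)^{-1}=A-[A,\Theta]
\]
has the same last column as $A$. As $A_0\in[X,\M_n(R)]$, it is enough to solve $A-A_0\equiv[A,\Theta]+[X,Y]\bmod I^N$ with $\Theta\in\mathcal T$.

For $k\geq0$ and $0<\mu\leq\lambda$, let $\cE(k,\mu)$ be the module of matrices $(t_{ij})$ such that
\begin{enumerate}
\item $t_{ij}\in I^{k+1}$ for all $i,j$;
\item $t_{ij}=0$ if $\min(i,j)>n-\mu$ or $j-i>n-\mu$;
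\item $t_{ij}\in I^k\mfa_1$ if $j\geq i$;
\item $t_{ij}\in I^k\mfa_2$ if $j-i$ is congruent modulo $n$ to an element of $[h-\mu,h'+\mu]$;
\item $t_{ij}\in I^k\mfa_3$ if $0<i-j\leq\mu$.
\end{enumerate}
These conditions become weaker as $\mu$ decreases. We have $A-A_0\in\cE(0,\lambda)$. Indeed, (2) follows from (b) and (d). By (b) and (c), all entries of $A-A_0$ lie in $\mfa_3$, except possibly for two kinds. Those in $\{i_2\}\times P$ and $P\times\{i_2,i_3\}$ lie in $\mfa_2$ and are not subject to (5). Those in $P\times\{1\}$ are not subject to (3), (4) or (5). The lemma thus follows from $N$ applications of the following.

\begin{claim*}
Let $10K\leq\mu\leq\lambda$, and let $E\in\cE(k,\mu)$ have trace zero. Then there are $\Theta\in\mathcal T$ and $Y\in\M_n(R)$ with $E-[A,\Theta]-[X,Y]\in\cE(k+1,\mu-5K)$.
\end{claim*}

To prove this we use the identity
\[
[X_0,E_{i,j+1}]=x_iE_{i+1,j+1}-x_jE_{ij}\qquad(1\leq i\leq n,\ 1\leq j<n),
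\]
where the first term on the right is absent if $i=n$. Modulo $[X_0,\M_n(R)]$, an entry in one of the first $\ell$ rows can thus be moved one step up its diagonal, provided that it stays in the matrix. An entry in one of the first $\ell$ columns can be moved one step down, and it disappears if it was in the last row. Each move multiplies the entry by an element of $R$.

Put $\mu_1=\mu-2K$, and call a position $(i,j)$ \emph{low} if $i-j>\mu_1$. By (2), the non-zero entries of $E$ which are not low lie in the first $\ell$ rows. We move each of them along its diagonal: to row $i_3$ if $j-i<0$, to row $i_2$ if $j-i\in[h-\mu,h'+\mu]$, and to row $i_1$ otherwise. The downward moves take place in columns at most $h+1+h'+\mu\leq\ell$, so they are allowed. This replaces $E$ by
\[
E^{\mathrm{low}}+e_{i_1}\xi_1+e_{i_2}\xi_2+e_{i_3}\xi_3,
\]
where $E^{\mathrm{low}}$ is the low part of $E$ and $\xi_\nu$ is a row with entries in $I^k\mfa_\nu$. The first entry of $\xi_1$ is $\Tr(E)=0$. Hence $\xi_1$ and $\xi_2$ are supported on indices in $[2,n-\mu+1]$ at distance at least $\mu$ from $[h,h']$, while $\xi_3$ is supported on $[h-\mu_1,h-1]$.

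For each $j$ in the support of $\xi_\nu$, use (e) to choose $u\in I^kU_\nu$ with $e_{i_\nu}^*Au=\xi_\nu e_j$. Let $\Theta\in\mathcal T$ be the sum of the resulting matrices $ue_j^*$. Then
\[
[A,\Theta]=(A-c)\Theta-\Theta(A-c)=\sum_\nu e_{i_\nu}\xi_\nu+E',
\]
where $E'$ has entries in $I^{k+1}$ and is supported on the rows $P$. By (d), it is also supported on the columns at most $n-\mu+1$, so all its non-zero entries are low. Moreover, $E'$ satisfies (4) for $\mu_1$. Indeed, the entries of $\Theta(A-c)$ lie in $I^k\mfa_3$ by (c), and the contribution of $\nu=3$ to $(A-c)\Theta$ has entries in $I^k\mfa_2$ by (e). The other contributions are in positions $(i,j)$ with $0\leq n-i<K$ and with $j$ at distance at least $\mu$ from $[h,h']$, where (4) imposes nothing. Thus $E'\in\cE(k,\mu_1)$.

Low positions lie in the first $\ell$ columns, so we can move all the entries of $E^{\mathrm{low}}-E'$ down until they disappear. Altogether, we obtain
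\[
E-[A,\Theta]=[X_0,Y],\qquad Y=\sum t_{ij}E_{i,j+1},
\]
where $(t_{ij})\in\cE(k,\mu_1)$, because every entry has stayed on its diagonal and none has entered the region in (2) for $\mu_1$. Since $Ye_1=0$,
\[
E-[A,\Theta]-[X,Y]=-[X_1,Y]-e_1\rho Y.
\]
We check that both terms lie in $\cE(k+1,\mu_1-3K)$.

The contributions of $t_{ij}$ to $[X_1,Y]$ lie in $It_{ij}$. They occur in positions $(i',j')$ for which $i'$, $j'$ and $j'-i'$ differ by less than $K$ from $i$, $j$ and $j-i$, respectively. This gives (1), (2) and (4). By Lemma~\ref{lem:chain}(ii), we have $j'-i'>j-i$ unless $i>\ell$ or $j>\ell$. In that exceptional case (2) gives $|j-i|>\mu_1-K$, so $j'-i'$ has the same sign as $j-i$ and $|j'-i'|>\mu_1-2K$. Consequently, if $(i',j')$ is subject to (5) then so is $(i,j)$, and if $(i',j')$ is subject to (3) then $(i,j)$ is subject to (3) or (5). This gives (3) and (5).

Finally, $t_{ij}$ contributes to $e_1\rho Y$ only if $i>\ell$, and then $j\leq n-\mu_1$. The contribution lies in $\mfa_1t_{ij}\subseteq I^{k+1}\mfa_1$ and occurs in position $(1,j+1)$. This gives (1), (2) and (3), while (5) does not apply. Condition (4) holds because $j$ and $j-i$ differ by less than $K$ modulo $n$. This proves the claim.
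\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By Lemmas~\ref{lem:denom} and \ref{lem:approx}, we can apply Lemma~\ref{lem:correct} to $\widetilde A$, $X$ and $\delta$. Hence some matrix is good for $\widetilde A$, and a conjugate of it is good for $A$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

Now let $R$ be any domain of rank at most $r$ which is not a field. For a maximal ideal $\mfm$, the words \emph{close at $\mfm$} refer to the field topology on $F$ in which the non-zero ideals of the localisation $R_\mfm$ form a basis of neighbourhoods of zero. We will use the fact that over a Noetherian ring of dimension at most one, every unimodular vector of length at least three is part of a basis \cite{Bass}. We begin with two lemmas.

\begin{lem}\label{lem:open}
Let $A,X\in\M_n(R_\mfm)$ with $A\in[X,\M_n(F)]$. Then $A\in[X,\M_n(R_\mfm)]$ in each of the following cases:
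\begin{enumerate}
\item[(i)] $X$ is regular modulo $\mfm$;
\item[(ii)] $X$ is sufficiently close to a given $X_*\in\M_n(R_\mfm)$ which is regular over $F$ and satisfies $A\in[X_*,\M_n(R_\mfm)]$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $Y\mapsto[X,Y]$ has rank at most $n^2-n$, with equality for regular $X$. By Cramer's rule, each of its minors of size $n^2-n$ annihilates the torsion of its cokernel. In case (i) one of these minors is a unit. In case (ii), let $\eta\neq0$ be such a minor for $X_*$, and write $A=[X_*,Y]$. If $X=X_*+\eta B$ with $B\equiv0\bmod\mfm$, then the same minor for $X$ is $\eta$ times a unit. Now $A=[X,Y]-\eta[B,Y]$, so $[B,Y]$ is a torsion element of the cokernel for $X$, and is therefore killed by $\eta$.
\end{proof}

\begin{lem}\label{lem:lowrank}
Let $d_0\nmid n$ and $n\geq(4r+2)d_0$. Suppose that $A\in\M_n(R)$ has trace zero and that $\rk(A-c)\leq2$ for some $c\in F$. Then $A$ is a commutator.
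\end{lem}

\begin{proof}
Let $B$ be a matrix over $F$ of rank at most two with $s\geq2r+2$ columns, and let $L$ be its kernel in $R^s$. We show that $L$ contains a unimodular vector. The module $BR^s$ embeds in $R^2$, so it has $2r$ generators. Hence there is an endomorphism $\pi$ of $R^s$ which factors through $R^{2r}$ and satisfies $B\pi=B$. As $L\supseteq(1-\pi)R^s$, the image of $L$ in $(R/\mfp)^s$ has dimension at least two for every maximal ideal $\mfp$.

Take $0\neq u\in L$, and let $S_1$ be the finite set of maximal ideals modulo which $u$ vanishes. Choose $u'\in L$ independent of $u$ over $F$ and non-zero modulo each member of $S_1$. Choose $y\in R$ congruent to $1$ at $S_1$, and to $0$ at the finitely many other maximal ideals modulo which $u,u'$ are dependent. Then $u+yu'$ is unimodular.

By induction, a change of basis of $R^s$ makes all but $2r+1$ columns of $B$ zero. Apply this to $A-c$, which shows that $c\in R$, and then to the transpose of the resulting lower left block. We find that $A-c$ is similar to a matrix supported on a principal block of size $4r+2$. Reorder the basis so that the indices of this block are congruent modulo $d_0$, and apply Proposition~\ref{prop:periodic}.
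\end{proof}

\begin{thm}\label{thm:main}
There is an absolute constant $\kappa$ such that the following holds. Let $R$ be an integral domain in which every ideal is generated by $r\geq2$ elements, let $n\geq r^\kappa$, and let $A\in\M_n(R)$ have trace zero. Then $A=[X,Y]$ for some $X,Y\in\M_n(R)$.
\end{thm}

\begin{proof}
By \cite{AM} we may assume that $R$ is not a field. By Lemma~\ref{lem:lowrank}, with $d_0=O(\log n)$, we may assume that $\rk(A-c)\geq3$ for all $c\in F$. This has the following consequence.
\begin{enumerate}
\item[$(*)$] If $v,Av\in F^n$ are independent, then $v,Av,u,Au$ are independent for some $u\in F^n$.
\end{enumerate}
Indeed, let $\pi$ be the projection onto $F^n/\langle v,Av\rangle$. If $\pi u$ and $\pi Au$ were dependent for all $u$, then $\pi A=c\pi$ for some $c$, so that $\rk(A-c)\leq2$.

We first parametrise the matrices $X$ to be used. Put $k=n-2$. A \emph{datum} consists of a basis $w_0,\dots,w_k,v$ of $F^n$ with determinant one and $w_1=Av$, an element $\varepsilon\in F^\times$, and a vector $x=\sum_{i=0}^kx_iw_i$ with $x_0\neq0$. We use the block notation of Section~\ref{sec:two} in this basis, and write $A'=(a'_{ij})_{0\leq i,j\leq k}$. The datum defines a matrix $X$ with $Xv=0$ by
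\begin{gather*}
X'\colon\ w_0\mapsto w_1\mapsto\dots\mapsto w_{k-1}\mapsto\varepsilon w_k,\qquad w_k\mapsto x,\\
\gamma X'^iw_0=-\Tr(X'^iA')\qquad(0\leq i\leq k).
\end{gather*}
The matrix $X'$ is regular and invertible, so $X$ is regular over $F$. By the criterion of Laffey and Reams, $A'+w_0\gamma\in[X',\M_{n-1}(F)]$. Thus \eqref{eq:blocks} can be solved over $F$ with $w=w_0$, and $A\in[X,\M_n(F)]$. Moreover, $X$ depends continuously on the datum at every maximal ideal.

Conversely, every good matrix over a localisation of $R$ comes from a datum. To see this, take lifts $w_i$ of the vectors $X'^{i-1}Av\in F^n/Fv$, with $w_1=Av$, and rescale $w_k$ to make the determinant one. The formula for $\gamma$ is then forced by \eqref{eq:blocks}.

Choose a non-zero non-unit $f\in I(A)$. Let $S$ be the finite non-empty set of maximal ideals containing $f$, and put $R'=R[1/f]$. Then $A$ is non-scalar modulo every maximal ideal $\mfp\notin S$. By the Chinese remainder theorem, an element of $R'$ can be chosen arbitrarily close to prescribed elements of $F$ at the members of $S$, and at the same time in a prescribed class modulo a non-zero ideal of $R'$. For each $\mfm\in S$, Theorem~\ref{thm:local} gives a good matrix over $R_\mfm$, and we fix a datum for it. We shall construct a datum over $R'$ which is arbitrarily close to these local data.

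We start with $v$. Choose $v'\in R'^n$ close to the local vectors $v$. Then $v',Av'$ are independent over $F$, so the set $S_1$ of $\mfp\notin S$ modulo which they are dependent is finite. Choose $u\in R'^n$ such that $v'+u$ and $A(v'+u)$ are independent modulo each $\mfp\in S_1$. Congruence classes are Zariski dense, so by $(*)$ we may also require $v',Av',u,Au$ to be independent over $F$. Let $y\in R'$ be close to zero at $S$, congruent to $1$ at $S_1$, and congruent to $0$ at the other $\mfp\notin S$ modulo which these four vectors are dependent. Put $v=v'+yu$. Then $v,Av$ are independent modulo every $\mfp\notin S$, so they are part of a basis of $R'^n$ of determinant one.

The bases of $F^n$ with determinant one, with this $v$ and with $w_1=Av$ form one orbit of the subgroup $H\subseteq\SL_n(F)$ fixing $v$ and $Av$. For each $\mfm\in S$ this orbit contains a basis close to the local one. In terms of the basis of $R'^n$ just found, $H\cong F^{2(n-2)}\rtimes\SL_{n-2}(F)$ consists of the values of a fixed product of elementary matrices with independent parameters. Approximating the parameters in $R'$ gives a basis $w_0,\dots,w_k,v$ of $R'^n$ close to all the local bases. By $(*)$, each $a'_{ij}$ with $i\neq j$ and $i,j\neq1$ is a non-zero polynomial in the parameters, as we see by taking $w_j=u$ and $w_i=Au$. By Zariski density we may therefore assume that
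\[
\theta=a'_{0,k-1}\,a'_{0k}\,a'_{k2}\neq0.
\]

Finally we choose $\varepsilon$, then $x_0$, and then $x_1,\dots,x_k$ in $R'$, all close to their local values. We require that
\[
\varepsilon\equiv x_0\equiv1\bmod\theta,\qquad x\equiv w_k+\eta(w_2-w_3)\bmod\varepsilon,
\]
where $\eta\in R'$ satisfies $a'_{kk}+\eta a'_{k2}\equiv0\bmod\varepsilon$. We also require that $x\equiv0$ modulo every $\mfp\notin S$ which divides $x_0$ but not $\varepsilon$. Let $X$ be the matrix defined by this datum.

Modulo $\varepsilon$, the map $X'$ fixes $z=w_k+\eta w_2$ and acts as a nilpotent shift on $w_0,\dots,w_{k-1}$. Hence $X'^k\equiv zw_k^*$ and $X'^{k-1}\equiv w_{k-1}w_0^*+zw_k^*$. Since $w_k^*A'z\equiv0$, we obtain
\begin{equation}\label{eq:traces}
\Tr(X'^kA')\equiv0,\qquad\Tr(X'^{k-1}A')\equiv a'_{0,k-1}\pmod\varepsilon.
\end{equation}
In particular, $\gamma w_k=-\varepsilon^{-1}\Tr(X'^kA')$ lies in $R'$, so $X\in\M_n(R')$. As $X$ is close to a matrix over $R_\mfm$ for each $\mfm\in S$, we have $X\in\M_n(R)$ with respect to the standard basis.

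We show that $X$ is regular modulo every $\mfp\notin S$. If $\mfp\nmid\varepsilon x_0$, then $X'$ is regular and invertible modulo $\mfp$, which suffices. If $\mfp\mid x_0$ and $\mfp\nmid\varepsilon$, then modulo $\mfp$ we have $x=0$ and $X'^k=\varepsilon w_kw_0^*$. So $\gamma w_k=-a'_{0k}\neq0$, and $X$ is a single nilpotent Jordan block. If $\mfp\mid\varepsilon$, then $\gamma w_{k-1}=-a'_{0,k-1}\neq0$ modulo $\mfp$ by \eqref{eq:traces}. In this case $X$ is a single nilpotent Jordan block on the span of $w_0,\dots,w_{k-1},v$, and acts as $1$ on the quotient.

By Lemma~\ref{lem:open}, we now have $A\in[X,\M_n(R_\mfp)]$ for every maximal ideal $\mfp$, using (ii) for $\mfp\in S$ and (i) otherwise. Membership of a submodule is a local property, so $A\in[X,\M_n(R)]$.
\end{proof}

If a domain is a free module of rank $g$ over a principal ideal subdomain, then its ideals are generated by $g$ elements. Together with Noether normalisation, this gives the following.

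\begin{cor}
Every trace zero matrix in $\M_n(R)$ is a commutator if $R$ is an order in a number field of degree $g\geq2$ and $n\geq g^\kappa$. The same holds for all sufficiently large $n$ if $R$ is a one-dimensional domain which is finitely generated over a field.
\end{cor}

Trace zero matrices lift along surjections, so Theorem~\ref{thm:main} also holds for finite products of homomorphic images of domains of rank at most $r$.

\section{Further directions}\label{sec:further}

Let $n_0(r)$ be the least positive integer such that every trace zero matrix of size $n\geq n_0(r)$ over every domain of rank at most $r$ is a commutator. By \cite{S16} we have $n_0(1)=1$. Suwama's example mentioned in the introduction shows that Theorem~\ref{thm:main} has no analogue for arbitrary one-dimensional Noetherian domains. The bound must also grow with the degree for orders. Indeed, if $\mathcal O$ is the ring of integers of a number field of degree $g$ and $p$ is prime, then the maximal ideal $\mfm=p\mathcal O$ of $\Z+p\mathcal O$ satisfies $\dim\mfm/\mfm^2=g$. By \cite[Section~3]{Su}, this order has trace zero non-commutators for $2\leq n\leq(g+1)/2$. For curves, a dimension count gives a better range.

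\begin{prop}
Let $k$ be an infinite field and $R=k[t^r,t^{r+1},\dots,t^{2r-1}]$. Then $R$ has rank at most $r$, and for $2\leq n<r$ there is a trace zero matrix in $\M_n(R)$ which is not a commutator.
\end{prop}

\begin{proof}
The first assertion holds because $R$ is free of rank $r$ over $k[t^r]$. Let $\mathcal G$ be the closure of the set of conjugates of the diagonal algebra in the Grassmannian of $n$-dimensional subspaces of $\M_n(\overline k)$. It is projective of dimension at most $n^2-n$, and each of its members contains $1$. The simultaneously diagonalisable pairs are dense among the commuting pairs \cite{MT}, so the centraliser of any commuting pair contains a member of $\mathcal G$.

With respect to the trace form, the orthogonal complement of a member of $\mathcal G$ has codimension $n-1$ in the space of trace zero matrices. Since $r(n-1)>n^2-n$ and $k$ is infinite, there are trace zero matrices $A_0,\dots,A_{r-1}$ over $k$ such that no member of $\mathcal G$ is orthogonal to all of them. Suppose that $\sum_it^{r+i}A_i=[X,Y]$ over $R$. Then the constant terms $X(0)$ and $Y(0)$ commute, and comparing coefficients of $t^{r+i}$ gives $A_i\in[X(0),\M_n(k)]+[Y(0),\M_n(k)]$. Every $A_i$ is thus orthogonal to the centraliser of this pair, a contradiction.
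\end{proof}

We conclude that $r\leq n_0(r)\leq r^\kappa$ for $r\geq3$. The exponent obtained from our proof is large, and we have not been able to close the gap.

\begin{problem*}
Is $n_0(r)$ bounded by a linear function of $r$?
\end{problem*}

Our argument uses valuations in Section~\ref{sec:rank}. In Section~\ref{sec:main} it uses the fact that a non-scalar matrix is scalar modulo only finitely many maximal ideals, which can fail in the presence of zero divisors.

\begin{problem*}
Does Theorem~\ref{thm:main} hold for every commutative ring of rank at most $r$?
\end{problem*}

\begin{thebibliography}{99}

\bibitem{AM} A.~A. Albert and B.~Muckenhoupt, \emph{On matrices of trace zero}, Michigan Math. J. \textbf{4} (1957), 1--3.

\bibitem{Bass} H.~Bass, \emph{$K$-theory and stable algebra}, Publ. Math. IH\'ES \textbf{22} (1964), 5--60.

\bibitem{Co} I.~S. Cohen, \emph{Commutative rings with restricted minimum condition}, Duke Math. J. \textbf{17} (1950), 27--42.

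\bibitem{ES} P.~Eakin and A.~Sathaye, \emph{Prestable ideals}, J. Algebra \textbf{41} (1976), 439--454.

\bibitem{KP} M.~Kaufman and L.~Pasley, \emph{On commutators of matrices over unital rings}, Involve \textbf{7} (2014), 769--772.

\bibitem{LR} T.~J. Laffey and R.~Reams, \emph{Integral similarity and commutators of integral matrices}, Linear Algebra Appl. \textbf{197/198} (1994), 671--689.

\bibitem{L61} D.~Lissner, \emph{Matrices over polynomial rings}, Trans. Amer. Math. Soc. \textbf{98} (1961), 285--305.

\bibitem{L65} D.~Lissner, \emph{Outer product rings}, Trans. Amer. Math. Soc. \textbf{116} (1965), 526--535.

\bibitem{Mes} Z.~Mesyan, \emph{Commutator rings}, Bull. Austral. Math. Soc. \textbf{74} (2006), 279--288.

\bibitem{MT} T.~S. Motzkin and O.~Taussky, \emph{Pairs of matrices with property L. II}, Trans. Amer. Math. Soc. \textbf{80} (1955), 387--401.

\bibitem{Shoda} K.~Shoda, \emph{Einige S\"atze \"uber Matrizen}, Japan. J. Math. \textbf{13} (1937), 361--365.

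\bibitem{S16} A.~Stasinski, \emph{Similarity and commutators of matrices over principal ideal rings}, Trans. Amer. Math. Soc. \textbf{368} (2016), 2333--2354.

\bibitem{S18} A.~Stasinski, \emph{Commutators of trace zero matrices over principal ideal rings}, Israel J. Math. \textbf{228} (2018), 211--227.

\bibitem{Su} M.~Suwama, \emph{On trace zero matrices and commutators}, arXiv:2111.04884.

\end{thebibliography}

\end{document}
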